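\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{main-result*}{Main result}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Entropic Uncertainty Relation for Three Explicit Bases\\ from Incidences over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the least average entropy of the outcome when a quantum state of dimension $d$ is measured in one of several orthonormal bases.
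Two bases guarantee at most $\frac12\log d$.
Three random bases are known to guarantee more, but the standard triples of mutually unbiased bases do not.
We give an explicit triple that passes this barrier: in every large dimension it guarantees average entropy $\frac59\log d-O(\log\log d)$.
In prime dimension it consists of the computational basis, the Fourier basis, and a Fourier basis twisted by a piecewise quadratic permutation and a cubic phase.
The proof rests on a sum-product inequality for wave functions, which we derive from the Szemer\'edi--Trotter theorem over prime fields.
As an application, we obtain an explicit scheme in which a key of one trit locks more than half of a classical message.
\end{abstract}

\section{Introduction}

The uncertainty principle says that no quantum state makes the outcomes of incompatible measurements predictable at the same time.
Since the work of Deutsch \cite{deutsch} and of Maassen and Uffink \cite{mu}, its finite-dimensional form has usually been stated in terms of Shannon entropy.
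Such \emph{entropic uncertainty relations} are a standard tool of quantum cryptography; see the surveys \cite{ww,cbtw}.

Let $\cB$ be an orthonormal basis of $\C^d$ and let $\psi$ be a unit vector.
Measuring $\psi$ in $\cB$ gives the outcome $v\in\cB$ with probability $|\ip v\psi|^2$.
We denote the entropy of this distribution by $H(\cB,\psi)$.
The uncertainty guaranteed by a list of $t$ bases is
\[
h(\cB_1,\ldots,\cB_t):=\min_{\|\psi\|=1}\ \frac1t\sum_{i=1}^t H(\cB_i,\psi).
\]
Entropy is concave, so allowing mixed states does not change the minimum.
Taking $\psi$ from one of the bases shows that
\begin{equation}
\label{eq:upper}
h(\cB_1,\ldots,\cB_t)\le\Big(1-\frac1t\Big)\log d .
\end{equation}
In the other direction, the Maassen--Uffink inequality \cite{mu} states that
\begin{equation}
\label{eq:mu}
H(\cB,\psi)+H(\cB',\psi)\ \ge\ -2\log\max_{v\in\cB,\ v'\in\cB'}|\ip v{v'}| .
\end{equation}
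Two bases are \emph{mutually unbiased} if all these inner products have modulus $d^{-1/2}$.
For such a pair, \eqref{eq:upper} and \eqref{eq:mu} give $h=\frac12\log d$, so the case $t=2$ is completely understood.

By averaging over pairs, any number of mutually unbiased bases guarantees $h\ge\frac12\log d$.
One would expect a third basis to improve this bound, but for the familiar examples it does not.
Ballester and Wehner \cite{bw} found, in square prime power dimensions, families of up to $\sqrt d+1$ mutually unbiased bases with $h=\frac12\log d$ exactly.
Ambainis \cite{ambainis} proved that in prime dimension every triple from the standard family of mutually unbiased bases has $h=(\frac12+o(1))\log d$.
The following question, emphasized in the survey of Wehner and Winter \cite{ww}, is therefore not trivial.

\begin{question}
\label{q:exist}
Is there a constant $c>0$ such that, in arbitrarily large dimensions $d$, some three bases satisfy $h\ge(\frac12+c)\log d$?
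\end{question}

\subsection{Random bases and explicit bases}

Question~\ref{q:exist} has been answered by the probabilistic method.
Hayden, Leung, Shor and Winter \cite{hlsw} showed that a polylogarithmic number of random bases gives nearly maximal uncertainty.
Fawzi, Hayden and Sen \cite{fhs} obtained $h\ge(1-\epsilon)\log d$ with a number of random bases that depends only on $\epsilon$.
Finally, Adamczak, Lata{\l}a, Pucha{\l}a and \.Zyczkowski \cite{alpz} proved that $t$ Haar-random bases attain \eqref{eq:upper} up to an additive constant.
In particular, three random bases give $\frac23\log d-O(1)$.

These proofs do not point to any particular bases.
Moreover, a Haar-random basis of an $n$-qubit space has neither a short description nor a small circuit.
The paper \cite{fhs} also contains explicit constructions, but there the number of bases grows with the dimension.
This leaves the constructive form of the question.

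\begin{question}
\label{q:explicit}
Can three bases with $h\ge(\frac12+c)\log d$ be constructed explicitly?
\end{question}

We answer Question~\ref{q:explicit} in the affirmative, with any $c<\frac1{18}$.
We know of no earlier explicit triple that achieves a positive $c$.
By \eqref{eq:upper}, three is the least number of bases for which this is possible.
We do not reach the constant $\frac23$ of random triples.

\subsection{The three bases}

Let $p\ge5$ be a prime and write $e(u):=\exp(2\pi iu/p)$.
Fix a quadratic non-residue $\nu$ and let $I:=\{0,1,\ldots,\frac{p-1}2\}\subset\F_p$.
Define
\[
\tau(x):=
\begin{cases}
x^2 & \text{if } x\in I,\\
\nu x^2 & \text{if } x\notin I.
\end{cases}
\]
The first case produces every square exactly once, and the second produces every non-square exactly once.
Hence $\tau$ is a permutation of $\F_p$.
We view $\C^p$ as the space of functions on $\F_p$ and consider three orthonormal bases:
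\begin{itemize}
\item the computational basis $\cD$, which consists of the indicators $\delta_a$ of the points $a\in\F_p$;
\item the Fourier basis $\cF$, which consists of the functions $f_b(x):=p^{-1/2}\,e(bx)$ for $b\in\F_p$;
\item the basis $\cG$, which consists of the functions $g_c(x):=p^{-1/2}\,e\big(x^3+c\,\tau(x)\big)$ for $c\in\F_p$.
\end{itemize}

\begin{main-result*}
Every unit vector $\psi\in\C^p$ satisfies
\begin{align}
\tfrac32H(\cD,\psi)+H(\cF,\psi)+H(\cG,\psi)&\ \ge\ 2\log p-O(\log\log p),\label{eq:weighted}\\
H(\cD,\psi)+H(\cF,\psi)+H(\cG,\psi)&\ \ge\ \tfrac53\log p-O(\log\log p).\label{eq:main}
\end{align}
\end{main-result*}

Both inequalities follow from the more precise Theorem~\ref{th:main}.
Corollary~\ref{cor:all} extends \eqref{eq:main} to all large dimensions, and gives explicit lists of $t$ bases that pass the barrier $\frac12\log d$ for every $t\ge3$.

Inequality \eqref{eq:weighted} is a statement of sum-product type.
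A state that lives on a small set $A$ can be concentrated in $\cF$ only if $A$ has additive structure.
It can be concentrated in $\cG$ only if $\tau(A)$ has additive structure.
In a prime field these two requirements conflict.
In a field with a subfield of square-root size they need not conflict, and then a single state has exactly half of the maximal entropy in all three bases (Proposition~\ref{p:subfield}).

\begin{remark}
\label{r:circuit}
The three measurements are efficient.
To measure in $\cG$, multiply by the phase $e(-x^3)$, apply the permutation $\tau$, and measure in $\cF$.
Given $\nu$, both $\tau$ and $\tau^{-1}$ can be computed in time polynomial in $\log p$ (for $\tau^{-1}$ one uses the Tonelli--Shanks algorithm).
The Fourier transform modulo $p$ can be approximated by quantum circuits of size polynomial in $\log p$ \cite{kitaev}.
\end{remark}

\subsection{Application: locking with a key of one trit}

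DiVincenzo, Horodecki, Leung, Smolin and Terhal \cite{dhlst} discovered that a very short key can unlock a large amount of classical information stored in a quantum system.
In their scheme a random message of $\log d$ bits is encoded in one of two mutually unbiased bases, and the key is the name of the basis.
Without the key the receiver can learn only half of the message.
The examples of \cite{bw} show that adding further mutually unbiased bases may hide nothing more.
With our three bases, a receiver who lacks the key learns at most a fraction $\frac49+o(1)$ of the message; see Theorem~\ref{th:locking}.

\subsection{Techniques}

Table~\ref{tab:1} compares our result with the bounds mentioned above.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
bases & explicit & $h/\log d$ & source\\
\hline
two mutually unbiased bases & yes & $1/2$ & \cite{mu}\\
certain unbiased families in square dimension & yes & $1/2$ & \cite{bw}\\
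three standard unbiased bases in prime dimension & yes & $1/2+o(1)$ & \cite{ambainis}\\
a number of bases growing with $d$ & yes & $\ge1-\epsilon$ & \cite{fhs}\\
three Haar-random bases & no & $2/3-o(1)$ & \cite{alpz}\\
\hline
the three bases $\cD,\cF,\cG$ & yes & $\ge5/9-o(1)$ & this paper\\
\hline
\end{tabular}
\caption{Uncertainty guaranteed by several bases in dimension $d$.}
\label{tab:1}
\end{table}

As in \cite{rpz,alpz}, we control entropies through norms of sums and products of coordinate projections.
For random bases these norms are small for every pair of bases.
For our triple they are not, because the pair $\cD,\cF$ admits states that are concentrated in both bases.
We use the three bases together instead.
We show that a small set of positions splits into two parts, so that states on the first part avoid a given small set of $\cF$-outcomes, and states on the second part avoid a given small set of $\cG$-outcomes.

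This splitting is an operator version of the low-energy decompositions of Balog and Wooley \cite{balog-wooley}; see also \cite{rss}.
The count behind it is a weighted form of the argument of Elekes \cite{elekes}, applied to the squaring map as in \cite{enr}.
The reduction of an operator norm to flat vectors follows Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{bdfkk}, who used sum-product estimates to construct matrices with the restricted isometry property.
The cubic phase, familiar from Alltop's sequences \cite{alltop}, serves only to make $\cF$ and $\cG$ nearly unbiased.

The one deep ingredient is a bound on incidences between points and lines.
Over prime fields the first nontrivial bound of this kind is due to Bourgain, Katz and Tao \cite{bkt}, and a much stronger one was proved by Stevens and de Zeeuw \cite{sdz}.
We use the sharp bound obtained recently by Lewko \cite{lewko}; see also Miao and Xie \cite{mx}.

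\subsection{Organization}

Section~\ref{sec:subfield} shows how a subfield defeats triples of our type.
Section~\ref{sec:tools} translates entropies into norms of projections, and these norms into degrees in weighted graphs.
Section~\ref{sec:main} proves the main result, and Section~\ref{sec:locking} applies it to locking.
A standard estimate of exponential sums is deferred to Appendix~\ref{app:weil}.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary, and $\ell:=\log p$. All implied constants are absolute.
\item Inner products are linear in the second argument, and $\|M\|$ is the operator norm of a matrix $M$.
\item For $A,B,C\subset\F_p$, we write $P_A$, $Q_B$ and $R_C$ for the orthogonal projections onto the spans of $\{\delta_a\}_{a\in A}$, $\{f_b\}_{b\in B}$ and $\{g_c\}_{c\in C}$, respectively.
\item For $B\subset\F_p$ and $z\in\F_p$ we put $k_B(z):=\big|\frac1p\sum_{b\in B}e(bz)\big|$.
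\end{itemize}

\section{Triples of bases over a field with a subfield}
\label{sec:subfield}

Bases of the same shape as $\cD,\cF,\cG$ can be defined over any finite field.
The following observation, which is close to the examples in \cite{bw}, shows that the arithmetic of the field has to enter the proof of \eqref{eq:main}.

\begin{proposition}
\label{p:subfield}
Let $\F$ be a field with $q=r^2$ elements and let $K$ be its subfield with $r$ elements.
Let $\chi$ be a nontrivial additive character of $\F$ that is trivial on $K$.
Suppose that $\rho$ is a permutation of $\F$ with $\rho(K)=K$, and that $\varphi:\F\to\F$ satisfies $\varphi(K)\subset K$.
Then the state $\psi=r^{-1/2}\,\mathbf 1_K$ has entropy $\frac12\log q$ in each of the bases
\[
\{\delta_a\}_{a\in\F},\qquad
\{q^{-1/2}\chi(bx)\}_{b\in\F},\qquad
\{q^{-1/2}\chi(\varphi(x)+c\rho(x))\}_{c\in\F}.
\]
\end{proposition}

\begin{proof}
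The claim is clear for the first basis.
The set of those $c$ for which $y\mapsto\chi(cy)$ is trivial on $K$ contains $K$ and has $q/r=r$ elements, so it equals $K$.
The inner product of the $c$-th vector of the third basis with $\psi$ is
\[
(qr)^{-1/2}\sum_{x\in K}\overline{\chi(\varphi(x)+c\rho(x))}
=(qr)^{-1/2}\sum_{y\in K}\overline{\chi(cy)}
=r^{-1/2}\,\mathbf 1_K(c).
\]
Thus the outcome is uniform on $K$.
The second basis is the special case $\varphi=0$, $\rho(x)=x$.
\end{proof}

\section{Entropies, projections, and weighted graphs}
\label{sec:tools}

The first lemma bounds the amount by which an entropy falls short of $\log p$ in terms of level sets.

\begin{lemma}
\label{l:levels}
Let $\cB$ be an orthonormal basis of $\C^p$ and let $\psi$ be a unit vector.
For an integer $u\ge1$, let $\Pi_u$ be the projection onto the span of those $v\in\cB$ for which $|\ip v\psi|^2\ge2^u/p$.
Then $\Pi_u$ has rank at most $2^{-u}p$, and
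\[
\log p-H(\cB,\psi)\ \le\ 1+\sum_{u\ge1}\ip\psi{\Pi_u\psi}.
\]
\end{lemma}

\begin{proof}
The numbers $r_v:=|\ip v\psi|^2$ sum to $1$, which gives the bound on the rank.
The left-hand side equals $\sum_v r_v\log(pr_v)$.
It remains to use the inequality $\log y\le1+|\{u\ge1: y\ge2^u\}|$, which holds for every $y>0$.
\end{proof}

The next lemma plays the role of \eqref{eq:mu} for the pair $\cF,\cG$.

\begin{lemma}
\label{l:two}
For all $B,C\subset\F_p$ we have
\[
\|Q_B+R_C\|\le1+4(1+\ln p)\sqrt{|B|\,|C|/p}.
\]
\end{lemma}

\begin{proof}
The operator $Q_B+R_C$ has the same norm as the Gram matrix of the vectors $f_b$ ($b\in B$) and $g_c$ ($c\in C$).
The two diagonal blocks of this Gram matrix are identity matrices, so its norm is at most $1$ plus the norm of the block $(\ip{f_b}{g_c})_{b\in B,\,c\in C}$.
By Lemma~\ref{l:weil} in the appendix, each entry of this block has modulus at most $4(1+\ln p)/\sqrt p$.
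We bound the operator norm of the block by its Frobenius norm.
\end{proof}

We now look at $Q_B$ and $R_C$ as matrices in the computational basis.
Their entries are
\[
Q_B(x,y)=\frac1p\sum_{b\in B}e\big(b(x-y)\big),\qquad
R_C(x,y)=\frac{e(x^3-y^3)}p\sum_{c\in C}e\big(c(\tau(x)-\tau(y))\big).
\]
Therefore
\begin{equation}
\label{eq:kernels}
|Q_B(x,y)|=k_B(x-y),\qquad |R_C(x,y)|=k_C\big(\tau(x)-\tau(y)\big).
\end{equation}
Also $0\le k_B\le1$, and Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\sum_{z\in\F_p}k_B(z)^2=\frac{|B|}p .
\end{equation}
We think of \eqref{eq:kernels} as the edge weights of two graphs, with loops, on the vertex set $\F_p$.
The last lemma of this section says that a positive semidefinite matrix has small norm if its graph can be dismantled by removing vertices of small degree.

\begin{lemma}
\label{l:degenerate}
Let $M$ be a positive semidefinite $m\times m$ matrix such that $\sum_{j\ge i}|M(i,j)|\le\theta$ for every $i$.
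Then $\|M\|\le4\theta(1+\log m)$.
\end{lemma}

\begin{proof}
Since $|M(i,j)|=|M(j,i)|$, every set of indices $S$ satisfies
\begin{equation}
\label{eq:flat}
\sum_{i,j\in S}|M(i,j)|\le2\theta|S| .
\end{equation}
Let $v$ be a unit vector, and rank its coordinates by decreasing modulus.
For $0\le j\le\log m$, let $v_j$ be the restriction of $v$ to the coordinates whose ranks lie in $[2^j,2^{j+1})$, and let $a_j$ be the modulus of the coordinate of rank $2^j$.
By \eqref{eq:flat},
\[
\|M^{1/2}v_j\|^2=\ip{v_j}{Mv_j}\le2\theta\cdot2^ja_j^2 .
\]
For $j\ge1$, each of the $2^{j-1}$ coordinates with rank in $(2^{j-1},2^j]$ has modulus at least $a_j$.
It follows that $\sum_j2^ja_j^2\le2$.
The triangle inequality and the Cauchy--Schwarz inequality now give
\[
\ip v{Mv}\le\Big(\sum_j\|M^{1/2}v_j\|\Big)^2\le(1+\log m)\sum_j\|M^{1/2}v_j\|^2\le4\theta(1+\log m).\qedhere
\]
\end{proof}

\section{The uncertainty relation}
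\label{sec:main}

In Sections~\ref{sec:dense}--\ref{sec:proof} we assume that $p$ is larger than a suitable absolute constant.
This loses nothing, since for bounded $p$ the inequalities \eqref{eq:weighted} and \eqref{eq:main} hold trivially.

\subsection{Sets that are dense in both graphs}
\label{sec:dense}

We use the following incidence bound.

\begin{theorem}[Lewko \cite{lewko}]
\label{th:lewko}
There is an absolute constant $C_0\ge1$ such that, for every prime $p$, the number of incidences between $m$ points and $n$ lines in the plane $\F_p^2$ is at most
\[
C_0\Big((mn)^{2/3}+m+n+\frac{mn}p\Big).
\]
\end{theorem}

It implies that a small set cannot have large minimum degree in both graphs \eqref{eq:kernels}, unless $B$ and $C$ are large.
We fix the threshold
\[
\theta:=\ell^{-5}/16 .
\]

\begin{lemma}
\label{l:sum-product}
Let $A,B,C\subset\F_p$ with $1\le|A|\le p^{2/3}$.
Suppose that every $x\in A$ satisfies
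\[
\sum_{y\in A}k_B(x-y)>\theta
\qquad\text{and}\qquad
\sum_{z\in A}k_C\big(\tau(x)-\tau(z)\big)>\theta .
\]
Then
\[
\frac{|B|}p\cdot\frac{|C|}p\cdot|A|^{3/2}>\ell^{-28}.
\]
\end{lemma}

\begin{proof}
Put $\beta:=|B|/p$, $\gamma:=|C|/p$, $J:=\lceil2\ell\rceil+1$ and $\eta:=\theta/(4J)$.

\smallskip\noindent
\textbf{Step 1: removing the weights.}
Fix $x\in A$.
The terms of the first sum that are smaller than $p^{-2}$ contribute at most $1/p\le\theta/2$.
Every other term lies in one of the $J$ intervals $[\kappa,2\kappa)$, where $\kappa=2^{-i}$ and $0\le i<J$.
The terms from one of these intervals add up to at least $\theta/(2J)$, so there are at least $\eta/\kappa$ of them.
In the same way, the second sum has at least $\eta/\kappa'$ terms in some interval $[\kappa',2\kappa')$.
The same pair $(\kappa,\kappa')$ serves for all $x$ in some set $A_0\subset A$ with $|A_0|\ge|A|/J^2$.

For this pair, define
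\[
D:=\{s: k_B(s)\ge\kappa\},\qquad D':=\{s': k_C(s')\ge\kappa'\},\qquad \Delta:=\eta/\kappa,\qquad \Delta':=\eta/\kappa' .
\]
For each $x\in A_0$ there are at least $\Delta$ elements $y\in A$ with $x-y\in D$, and at least $\Delta'$ elements $z\in A$ with $\tau(x)-\tau(z)\in D'$.
Since $\tau$ is injective, this shows that $\Delta\le\min\{|A|,|D|\}$ and $\Delta'\le\min\{|A|,|D'|\}$.
On the other hand, \eqref{eq:parseval} gives $|D|\le\beta\Delta^2/\eta^2$ and $|D'|\le\gamma\Delta'^2/\eta^2$.
With $W:=\Delta\Delta'$ and $\sigma:=\beta\gamma/\eta^4$, we obtain
\begin{equation}
\label{eq:W}
W\le|A|^2,\qquad W\le|D|\,|D'|\le\sigma W^2,\qquad\text{and hence}\qquad \sigma W\ge1 .
\end{equation}

\smallskip\noindent
\textbf{Step 2: counting incidences.}
Consider the triples $(x,y,z)\in A_0\times A\times A$ such that
\[
s:=x-y\in D\qquad\text{and}\qquad s':=\tau(x)-\tau(z)\in D' .
\]
There are at least $|A|W/J^2$ such triples.
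For each of them we have $\tau(x)=\lambda x^2$ with $\lambda\in\{1,\nu\}$.
Substituting $x=y+s$ gives
\[
\tau(z)-\lambda y^2=2\lambda s\cdot y+(\lambda s^2-s').
\]
In other words, the point $\big(y,\ \tau(z)-\lambda y^2\big)$ lies on the line with slope $2\lambda s$ and intercept $\lambda s^2-s'$.
For a fixed $\lambda$, the point determines $(y,z)$ and the line determines $(s,s')$, so together they determine the triple.
There are $|A|^2$ such points and at most $\sigma W^2$ such lines.
Applying Theorem~\ref{th:lewko} for both values of $\lambda$, we get
\[
\frac{|A|W}{J^2}\le2C_0\Big(\big(|A|^2\sigma W^2\big)^{2/3}+|A|^2+\sigma W^2+\frac{|A|^2\sigma W^2}p\Big).
\]

\smallskip\noindent
\textbf{Step 3: comparing the terms.}
Let $\Lambda:=8C_0J^2$.
One of the four terms in the parentheses is at least $|A|W/\Lambda$.
We go through the four cases, using \eqref{eq:W}.
\begin{itemize}
\item If it is the first term, then $\sigma^2|A|W\ge\Lambda^{-3}$, and so $\sigma^2|A|^3\ge\Lambda^{-3}$.
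\item If it is the second term, then $W\le\Lambda|A|$, and so $\sigma|A|\ge\sigma W/\Lambda\ge1/\Lambda$.
\item If it is the third term, then $\sigma W\ge|A|/\Lambda$, and so $\sigma|A|\ge1/\Lambda$.
\item If it is the fourth term, then $\sigma|A|W\ge p/\Lambda$, and so $\sigma|A|^3\ge p/\Lambda\ge|A|^{3/2}/\Lambda$.
\end{itemize}
In every case $\sigma|A|^{3/2}\ge\Lambda^{-3/2}$.
Since $\eta=\Theta(\ell^{-6})$ and $\Lambda=\Theta(\ell^2)$, we conclude that
\[
\beta\gamma|A|^{3/2}\ge\eta^4\Lambda^{-3/2}=\Omega(\ell^{-27}),
\]
which exceeds $\ell^{-28}$ for large $p$.
\end{proof}

\subsection{Splitting a set of positions}

\begin{proposition}
\label{p:split}
Let $A,B,C\subset\F_p$ satisfy
\[
|A|\le p^{2/3}\qquad\text{and}\qquad\frac{|B|}p\cdot\frac{|C|}p\cdot|A|^{3/2}\le\ell^{-28}.
\]
Then there is a partition $A=A'\sqcup A''$ such that
\[
\|Q_BP_{A'}\|^2\le\tfrac12\ell^{-4}\qquad\text{and}\qquad\|R_CP_{A''}\|^2\le\tfrac12\ell^{-4}.
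\]
\end{proposition}

\begin{proof}
We remove the elements of $A$ one at a time.
Let $S\subset A$ be the set of remaining elements, and assume that it is not empty.
The conclusion of Lemma~\ref{l:sum-product} is false for $S,B,C$.
Hence some $x\in S$ satisfies
\[
\sum_{y\in S}k_B(x-y)\le\theta\qquad\text{or}\qquad\sum_{z\in S}k_C\big(\tau(x)-\tau(z)\big)\le\theta .
\]
We move $x$ to $A'$ if the first inequality holds, and to $A''$ otherwise.

List the elements of $A'$ in the order of their removal.
By \eqref{eq:kernels}, the principal submatrix of $Q_B$ indexed by $A'$ satisfies the hypothesis of Lemma~\ref{l:degenerate}.
Therefore
\[
\|Q_BP_{A'}\|^2=\|P_{A'}Q_BP_{A'}\|\le4\theta(1+\ell)\le\tfrac12\ell^{-4}.
\]
The same argument applies to $R_C$ and $A''$.
\end{proof}

\subsection{The main theorem}
\label{sec:proof}

\begin{theorem}
\label{th:main}
Let $\psi\in\C^p$ be a unit vector and let $\alpha(x):=|\psi(x)|^2$. Then
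\[
2\log p-H(\cF,\psi)-H(\cG,\psi)\ \le\ \sum_{x:\ \alpha(x)>0}\alpha(x)\min\Big\{\log p,\ \frac32\log\frac1{\alpha(x)}\Big\}+O(\log\log p).
\]
\end{theorem}

The proof divides the allowance of a position $x$, roughly $\frac32\log\frac1{\alpha(x)}$ levels, between the bases $\cF$ and $\cG$.
The division depends on $x$ and is supplied by Proposition~\ref{p:split}.

\begin{proof}
Put $s:=\lceil28\log\ell\rceil$ and $w:=\lceil\ell\rceil+s$. For large $p$ we have $w\le2\ell$.

\smallskip\noindent
\textbf{Step 1: level sets.}
Let $B_0:=C_0:=\F_p$, and for integers $u,v\ge1$ let
\[
B_u:=\{b:|\ip{f_b}\psi|^2\ge2^u/p\},\qquad C_v:=\{c:|\ip{g_c}\psi|^2\ge2^v/p\}.
\]
(In this proof $C_0$ denotes a level set; the constant of Theorem~\ref{th:lewko} is no longer needed.)
Both sequences of sets are decreasing, and $|B_u|\le2^{-u}p$, $|C_v|\le2^{-v}p$.
In particular, the sets with index greater than $w-1$ are empty.
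We pair the level $u$ of $\cF$ with the level $w-u$ of $\cG$ and put
\[
T_u:=Q_{B_u}+R_{C_{w-u}}\qquad(1\le u\le w-1).
\]
By Lemma~\ref{l:levels},
\begin{equation}
\label{eq:sumT}
2\ell-H(\cF,\psi)-H(\cG,\psi)\le2+\sum_{u=1}^{w-1}\ip\psi{T_u\psi}.
\end{equation}
Since $|B_u|\,|C_{w-u}|/p\le2^{-w}p\le\ell^{-28}$, Lemma~\ref{l:two} gives
\begin{equation}
\label{eq:normT}
\|T_u\|\le1+1/\ell .
\end{equation}

\smallskip\noindent
\textbf{Step 2: two thresholds for each heavy position.}
For $j\ge0$ let $A_j:=\{x:2^{-j-1}<\alpha(x)\le2^{-j}\}$, so that $|A_j|\le2^{j+1}$.
We call a position \emph{heavy} if it lies in a set $A_j$ with $2^{j+1}\le p^{2/3}$.
There are at most $\ell$ such indices $j$.
For each of them put
\[
t_j:=\big\lceil\tfrac32(j+1)\big\rceil+s\le w .
\]
For every $u$ with $0\le u\le t_j$ we have
\[
\frac{|B_u|}p\cdot\frac{|C_{t_j-u}|}p\cdot|A_j|^{3/2}\le2^{-t_j+\frac32(j+1)}\le\ell^{-28}.
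\]
Proposition~\ref{p:split} therefore provides a partition $A_j=A'_{j,u}\sqcup A''_{j,u}$ with
\begin{equation}
\label{eq:parts}
\|Q_{B_u}P_{A'_{j,u}}\|^2\le\tfrac12\ell^{-4},\qquad
\|R_{C_{t_j-u}}P_{A''_{j,u}}\|^2\le\tfrac12\ell^{-4}.
\end{equation}
The projections $Q_{B_0}$ and $R_{C_0}$ are the identity, so \eqref{eq:parts} forces $A'_{j,0}=\emptyset$ and $A''_{j,t_j}=\emptyset$.

For a heavy position $x\in A_j$, let $u(x)$ be the least $u$ such that $x\in A'_{j,u}$, and let $v(x):=t_j+1-u(x)$.
Then both $u(x)$ and $v(x)$ lie between $1$ and $t_j$, and
\[
x\in A'_{j,u(x)}\cap A''_{j,u(x)-1}.
\]
We group the heavy positions into \emph{classes} according to the pair $(j,u(x))$.
There are at most $2\ell^2$ classes.
On a class $K$, the functions $u(x)$ and $v(x)$ take constant values $u(K)$ and $v(K)$.
By \eqref{eq:parts}, and because the level sets decrease,
\begin{equation}
\label{eq:class}
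\|Q_{B_u}P_K\|^2\le\tfrac12\ell^{-4}\ \text{ for all } u\ge u(K),\qquad
\|R_{C_v}P_K\|^2\le\tfrac12\ell^{-4}\ \text{ for all } v\ge v(K).
\end{equation}

\smallskip\noindent
\textbf{Step 3: positions that $T_u$ almost annihilates.}
For $1\le u\le w-1$, let $E_u$ be the set of heavy positions $x$ with $u(x)\le u$ and $v(x)\le w-u$.
This set is a union of classes.
By \eqref{eq:class},
\[
\|Q_{B_u}P_{E_u}\|^2=\Big\|\sum_{K\subset E_u}Q_{B_u}P_KQ_{B_u}\Big\|\le2\ell^2\cdot\tfrac12\ell^{-4}=\ell^{-2}.
\]
The same bound holds for $R_{C_{w-u}}$, and so $\|T_uP_{E_u}\|\le2/\ell$.
Write $\psi=\psi'+\psi''$ with $\psi'=P_{E_u}\psi$.
Using \eqref{eq:normT}, we obtain
\begin{equation}
\label{eq:one-level}
\ip\psi{T_u\psi}=\ip{\psi''}{T_u\psi''}+\ip{T_u\psi'}{\psi}+\ip{\psi''}{T_u\psi'}
\le\Big(1+\frac1\ell\Big)\|\psi''\|^2+\frac4\ell
\le\sum_{x\notin E_u}\alpha(x)+\frac5\ell .
\end{equation}

\smallskip\noindent
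\textbf{Step 4: summing over the levels.}
Let $N(x)$ be the number of $u\in\{1,\ldots,w-1\}$ for which $x\notin E_u$.
From \eqref{eq:sumT} and \eqref{eq:one-level},
\[
2\ell-H(\cF,\psi)-H(\cG,\psi)\le12+\sum_x\alpha(x)N(x).
\]
Every position satisfies $N(x)\le w-1\le\ell+s$.
If $x\in A_j$ is heavy, then $x\notin E_u$ only when $u<u(x)$ or $w-u<v(x)$.
Hence
\[
N(x)\le\big(u(x)-1\big)+\big(v(x)-1\big)=t_j-1\le\tfrac32j+s+1\le\tfrac32\log\tfrac1{\alpha(x)}+s+1 .
\]
If $x\in A_j$ is not heavy, then $\log\frac1{\alpha(x)}\ge j>\frac23\ell-1$, and so $N(x)\le\ell+s\le\frac32\log\frac1{\alpha(x)}+s+2$.
Thus, whenever $\alpha(x)>0$,
\[
N(x)\le\min\Big\{\ell,\ \tfrac32\log\tfrac1{\alpha(x)}\Big\}+s+2 .
\]
This proves the theorem, with the error term $s+14$.
\end{proof}

\begin{corollary}
\label{cor:main}
Inequalities \eqref{eq:weighted} and \eqref{eq:main} hold. In particular,
\[
h(\cD,\cF,\cG)\ge\tfrac59\log p-O(\log\log p).
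\]
\end{corollary}

\begin{proof}
Denote the sum on the right-hand side of Theorem~\ref{th:main} by $\Sigma$.
Then $\Sigma\le\frac32H(\cD,\psi)$, which gives \eqref{eq:weighted}.
We also have $\Sigma\le\ell$, and therefore
\[
H(\cD,\psi)+H(\cF,\psi)+H(\cG,\psi)\ \ge\ \tfrac23\Sigma+2\ell-\Sigma-O(\log\ell)\ \ge\ \tfrac53\ell-O(\log\ell).\qedhere
\]
\end{proof}

\subsection{Other dimensions and more bases}

\begin{corollary}
\label{cor:all}
For every $t\ge3$ and every sufficiently large $d$, there is an explicit list of $t$ orthonormal bases of $\C^d$ (repetitions are allowed) with
\[
h\ge\tfrac{19}{36}\log d-O(\log\log d).
\]
If $t$ is divisible by $3$, the constant $\frac{19}{36}$ can be replaced by $\frac59$.
\end{corollary}

\begin{proof}
Suppose first that $d=p$ is prime.
We omit error terms of order $\log\ell$.
For $t=3$ we use Corollary~\ref{cor:main}.

For $t=4$ we add the basis $\cF'$ formed by the functions $p^{-1/2}e(x^2+bx)$, $b\in\F_p$.
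This basis is unbiased to $\cD$ and to $\cF$, and Lemma~\ref{l:weil} bounds its inner products with $\cG$ by $O(\ell/\sqrt p)$.
Let $Z$ be the sum of the four entropies of $\psi$, and let $y:=H(\cF',\psi)$.
Then $Z\ge\frac53\ell+y$ by \eqref{eq:main}, and $Z\ge y+3(\ell-y)$ by \eqref{eq:mu}.
Adding twice the first inequality to the second gives $Z\ge\frac{19}9\ell$, that is, $h\ge\frac{19}{36}\ell$.

For $t=5$ we take $\cD,\cF,\cG,\cD,\cF$.
By \eqref{eq:main} and \eqref{eq:mu}, this list has $h\ge\frac15(\frac53+1)\ell=\frac8{15}\ell>\frac{19}{36}\ell$.
For larger $t$ we concatenate lists of lengths $3$, $4$ and $5$, using only triples when $3$ divides $t$.

Now let $d$ be arbitrary.
Every large odd integer $n$ is a sum of three primes, each equal to $(\frac13+o(1))n$ \cite{mms}.
If $d$ is even, we first subtract a prime lying between $d/4$ and $d/2$.
In both cases $d$ is a sum of at most four primes $p_i\ge d/8$, which can be found by direct search.
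Decompose $\C^d=\bigoplus_i\C^{p_i}$, and let the $k$-th basis $\cB_k$ be the union of the $k$-th bases $\cB_k^{(i)}$ of the summands.
Write $\psi=\bigoplus_i\sqrt{\omega_i}\,\psi_i$, where the $\psi_i$ are unit vectors and $\sum_i\omega_i=1$.
Conditioning on the summand cannot increase entropy, so
\[
H(\cB_k,\psi)\ge\sum_i\omega_i\,H(\cB_k^{(i)},\psi_i).
\]
We average over $k$ and use $\log p_i\ge\log d-3$.
\end{proof}

\section{Locking of classical information}
\label{sec:locking}

We recall the setting of \cite{dhlst}.
Fix $t$ orthonormal bases of $\C^d$.
Alice chooses a key $K\in\{1,\ldots,t\}$ and a message $X\in\{1,\ldots,d\}$, uniformly and independently.
She sends Bob the $X$-th vector $v_{K,X}$ of the $K$-th basis.
If Bob is told $K$, he recovers all $\log d$ bits of $X$.
Otherwise he performs a measurement of his choice and obtains an outcome $Y$.

When $t=2$, Bob can always achieve $I(X,K:Y)\ge\frac12\log d$ by measuring in the first basis.
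A key with three values is enough to go below this level explicitly.

\begin{theorem}
\label{th:locking}
Let $d$ be sufficiently large, and suppose that Alice uses the three bases of Corollary~\ref{cor:all}.
Then every measurement that Bob performs without the key satisfies
\[
I(X,K:Y)\le\tfrac49\log d+O(\log\log d).
\]
\end{theorem}

\begin{proof}
We follow the standard argument of \cite{dhlst}.
Refining a measurement cannot decrease the mutual information.
So we may assume that its elements are $\lambda_y\phi_y\phi_y^*$, with unit vectors $\phi_y$ and weights $\lambda_y>0$.
Then
\[
\Pr[K=k,\ X=x,\ Y=y]=\frac{\lambda_y}{3d}\,|\ip{v_{k,x}}{\phi_y}|^2 .
\]
Conditional on $Y=y$, the key is therefore uniform, and the message is distributed as the outcome of measuring $\phi_y$ in the $K$-th basis.
Corollary~\ref{cor:all} gives
\[
H(X,K\mid Y)\ge\log3+\tfrac59\log d-O(\log\log d).
\]
Subtracting this from $H(X,K)=\log3+\log d$ completes the proof.
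\end{proof}

\section{Conclusion}

Three explicit and efficiently measurable bases guarantee average entropy $(\frac59-o(1))\log d$.
This is one third of the way from the two-basis value $\frac12\log d$ to the optimal value $\frac23\log d$.
An explicit triple that attains the optimum remains to be found.

Our argument is tight for states spread over about $p^{2/3}$ positions.
At this size the terms $(mn)^{2/3}$ and $mn/p$ of Theorem~\ref{th:lewko} are both significant in Lemma~\ref{l:sum-product}, and the second of them is the number of incidences in a random configuration.
A better constant therefore seems to require more information about the kernels $k_B$ and $k_C$ than the identity \eqref{eq:parseval}.
We do not know the true value of $h(\cD,\cF,\cG)$.

Finally, the basis $\cD$ is unbiased to both $\cF$ and $\cG$, but for the pair $\cF,\cG$ we have only the bound $O(\log p/\sqrt p)$ on the inner products.
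It would be interesting to obtain the same result for an explicit triple of exactly unbiased bases.

\appendix

\section{The bases $\cF$ and $\cG$ are nearly unbiased}
\label{app:weil}

\begin{lemma}
\label{l:weil}
For every prime $p\ge5$ and all $a,b,c\in\F_p$,
\[
\Big|\sum_{x\in\F_p}e\big(x^3+c\,\tau(x)-ax^2-bx\big)\Big|\le4\sqrt p\,(1+\ln p).
\]
In particular, $|\ip{f_b}{g_c}|\le4(1+\ln p)/\sqrt p$.
\end{lemma}

\begin{proof}
The sets $I$ and $\F_p\setminus I$ are intervals, and on each of them the argument of $e$ is a monic cubic polynomial.
It is therefore enough to show that
\[
\Big|\sum_{x\in L}e(\phi(x))\Big|\le2\sqrt p\,(1+\ln p)
\]
for every interval $L$ and every monic cubic polynomial $\phi$.

Expand $\mathbf 1_L(x)=\sum_{|u|<p/2}\xi_u\,e(ux)$.
We have $|\xi_0|\le1$.
For $u\ne0$, summing a geometric series gives
\[
|\xi_u|\le\frac1{p\,|\sin(\pi u/p)|}\le\frac1{2|u|}.
\]
Hence $\sum_u|\xi_u|\le1+\sum_{u=1}^{(p-1)/2}\frac1u\le1+\ln p$.

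Weil's theorem \cite{weil} states that a polynomial $\phi_0$ of degree $k$, where $1\le k<p$, satisfies $\big|\sum_{x\in\F_p}e(\phi_0(x))\big|\le(k-1)\sqrt p$.
Applying it to each of the cubic polynomials $\phi(x)+ux$ gives the required bound.
\end{proof}

\end{document}
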